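# Cut and rotate: a short proof of Nozaki's enumeration of Tenengolts codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki proved a formula for the weight enumerators of codes defined by simultaneous congruences. He used it to find the Hamming weight enumerator and the size of every non-binary Tenengolts code. His derivation rests on MacMahon's theorem on the major index and on limits of $q$-multinomial coefficients at roots of unity. We prove both results in full in about a page, using nothing beyond the sum of a finite geometric series. The key step is to cut a word into blocks and then rotate a block.

## 1. The theorems

Fix integers $n,r\ge1$ and let $A=\{0,1,\dots,r-1\}$. Write $[P]$ for $1$ if the statement $P$ is true and $0$ otherwise. For a word $x=x_1\cdots x_\ell$ over $A$, put

$$
\gamma(x)=\sum_{i=1}^{\ell-1} i\,[x_i>x_{i+1}],\qquad
\sigma(x)=\sum_{i=1}^{\ell}x_i,\qquad
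\mathbf w^x=w_{x_1}\cdots w_{x_\ell},
$$

where $w_0,\dots,w_{r-1}$ are commuting variables. A position $i$ with $x_i>x_{i+1}$ is a *descent*, and $\gamma$ is the *major index*. Let $\operatorname{wt}(x)$ be the number of nonzero letters of $x$. Ramanujan's sum is

$$
c_d(a)=\sum_{\zeta}\zeta^{a}=\sum_{\zeta}\zeta^{-a},
$$

where $\zeta$ runs over the complex roots of unity of order exactly $d$.

Nozaki's paper [1] designates two theorems as main results. The first is a general reduction, which extends work of Bibak and Milenkovic [3] and Sakurai [4].

**Theorem A** ([1, Theorem 1]). *Let $\rho_1,\dots,\rho_s:A^n\to\mathbb Z$ be arbitrary maps, let $m_1,\dots,m_s\ge 1$ and $a_1,\dots,a_s$ be integers, and put*

$$
C=\{x\in A^n:\rho_i(x)\equiv a_i \pmod{m_i}\text{ for all } i\}.
$$

*For $X\subseteq A^n$ let $W_X(z_1,\dots,z_s)=\sum_{x\in X}\mathbf w^x\prod_i z_i^{\rho_i(x)}$. Then*

$$
W_C(z_1,\dots,z_s)=\sum_{\zeta_1^{m_1}=1}\cdots\sum_{\zeta_s^{m_s}=1}
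W_{A^n}(\zeta_1z_1,\dots,\zeta_sz_s)\prod_{i=1}^s\frac{\zeta_i^{-a_i}}{m_i}.
$$

The second theorem holds the difficulty. It concerns the single insertion/deletion correcting codes of Tenengolts [2],

$$
T_{a,b}=\{x\in A^n:\ \gamma(x)\equiv a \pmod n,\quad \sigma(x)\equiv b\pmod r\}.
$$

**Theorem B** ([1, Theorem 2]). *For all $n,r\ge 1$ and all integers $a,b$,*

$$
\sum_{x\in T_{a,b}}t^{\operatorname{wt}(x)}
=\frac1{nr}\sum_{d\mid n}\sum_{e\mid r}c_d(a)\,c_e(b)\,
\bigl(1-t^d+r\,t^d\,[e\mid d]\bigr)^{n/d}
\tag{1}
$$

*and*

$$
|T_{a,b}|=\frac1{nr}\sum_{d\mid n}c_d(a)\,r^{n/d}\,\gcd(d,r)\,\bigl[\gcd(d,r)\mid b\bigr].
\tag{2}
$$

## 2. Previous proofs and what is new

Theorem B depends on evaluating $\sum_{x\in A^n}\zeta^{\gamma(x)}\mathbf w^x$ when $\zeta^n=1$. The only earlier proof of Theorem B that I know is Nozaki's. It makes this evaluation in four steps [1, Lemmas 5–9].

1. It quotes MacMahon's theorem [5]: the generating function of $\gamma$ on the rearrangements of a word is a $q$-multinomial coefficient.
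2. It quotes the limit of a $q$-binomial coefficient at a root of unity from Hagiwara and Kong [6].
3. It extends that limit to $q$-multinomial coefficients by a case analysis.
4. It sums over all letter multiplicities using the multinomial theorem.

Steps 2 and 3 can be replaced by the $q$-Lucas theorem for multinomial coefficients [7]. This gives the shortest earlier route I know, but it still needs proofs of both that theorem and MacMahon's.

The evaluation is also known in algebraic combinatorics. Coefficient by coefficient, it is the cyclic sieving theorem of Reiner, Stanton and White [8, Proposition 4.4] for words, whose major-index form again uses MacMahon's theorem. Ahlbach and Swanson [9] prove a refinement by a much longer combinatorial argument with insertion trees and $q$-binomial product formulas. In terms of characters it is the Kraśkiewicz–Weyman theorem [10], which has proofs through Lie idempotents [11, 12].

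**What is new** is a proof of Theorem B that removes all four steps and replaces them with the two-paragraph argument of Section 3. It uses no $q$-analogues, limits, multinomial coefficients or representation theory, and it quotes no theorem. Theorem A needs only the standard orthogonality argument, which Nozaki also uses. I give it in a few lines and claim no new idea for it.

The two moves in Section 3 have precedents.

- The effect of rotation on the major index goes back to Klyachko [13] and is used in [9]. Mason, Reiner and Sridhar [14] use it to obtain cyclic sieving for words of prime length.
- Factorization into blocks at a root of unity has a counterpart in the descent algebra [11, 12].
- Kuszmaul [15, §4.2] factors into blocks and rotates in order to count subset sums, a linear statistic on binary words. See also the group-action proofs in [7].

I have not seen the combination below used to enumerate Tenengolts codes.

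## 3. The key lemma

**Lemma.** *If $\zeta$ is a root of unity of order $d$, and $d\mid n$, then*

$$
\sum_{x\in A^n}\zeta^{\gamma(x)}\,\mathbf w^x=\bigl(w_0^d+w_1^d+\dots+w_{r-1}^d\bigr)^{n/d}.
$$

*Proof.* **Cut.** Cut $x$ into $n/d$ consecutive blocks of length $d$. A descent between two blocks has position divisible by $d$. A descent at position $i$ inside a block has position congruent to $i$ modulo $d$ in $x$. So $\gamma(x)$ is congruent modulo $d$ to the sum of the major indices of the blocks. The blocks range independently over $A^d$, and hence

$$
\sum_{x\in A^n}\zeta^{\gamma(x)}\mathbf w^x=\Bigl(\sum_{y\in A^d}\zeta^{\gamma(y)}\mathbf w^y\Bigr)^{n/d}.
$$

**Rotate.** Read $y\in A^d$ cyclically, with $y_{d+1}=y_1$, and call $i\in\{1,\dots,d\}$ a *cyclic descent* if $y_i>y_{i+1}$. Modulo $d$, the cyclic descents add up to $\gamma(y)$, because position $d$ contributes $0$. Let $S_k$ be the sum of $\zeta^{\gamma(y)}\mathbf w^y$ over the words $y$ with exactly $k$ cyclic descents. The rotation $y\mapsto y_dy_1\cdots y_{d-1}$ permutes these words and preserves $\mathbf w^y$. It adds $1$ modulo $d$ to each of the $k$ cyclic descents. Therefore

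$$
S_k=\zeta^kS_k ,
$$

so $S_k=0$ for $0<k<d$. No word has $k=d$, since $y_1>\dots>y_d>y_1$ is impossible. Finally, $k=0$ means $y_1\le\dots\le y_d\le y_1$, that is, $y$ is constant. So the sum over $A^d$ equals $S_0=w_0^d+\dots+w_{r-1}^d$. ∎

## 4. Proofs of the theorems

For integers $m\ge1$ and $N$, summing a geometric series gives

$$
\frac1m\sum_{\zeta^m=1}\zeta^{N}=[m\mid N].
\tag{3}
$$

**Proof of Theorem A.** On the right-hand side, a word $x\in A^n$ contributes $\mathbf w^x\prod_i z_i^{\rho_i(x)}$ multiplied by

$$
\prod_{i=1}^s\frac1{m_i}\sum_{\zeta^{m_i}=1}\zeta^{\rho_i(x)-a_i}.
$$

By (3), this factor is $[x\in C]$. ∎

**Proof of Theorem B.** Applying (3) to the two congruences that define $T_{a,b}$ gives

$$
\sum_{x\in T_{a,b}}t^{\operatorname{wt}(x)}
=\frac1{nr}\sum_{\zeta^n=1}\ \sum_{\eta^r=1}\zeta^{-a}\eta^{-b}
\sum_{x\in A^n}\zeta^{\gamma(x)}\eta^{\sigma(x)}t^{\operatorname{wt}(x)} .
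$$

The innermost sum is the sum in the Lemma, with $w_0=1$ and $w_j=t\eta^j$ for $j\ge1$. If $\zeta$ has order $d$, then, since $\eta^r=1$,

$$
\sum_{j=0}^{r-1}w_j^d=1-t^d+t^d\sum_{j=0}^{r-1}\eta^{dj}=1-t^d+r\,t^d\,[\eta^d=1].
$$

Grouping the roots $\zeta$ by their order $d$, we obtain

$$
\sum_{x\in T_{a,b}}t^{\operatorname{wt}(x)}
=\frac1{nr}\sum_{d\mid n}c_d(a)\sum_{\eta^r=1}\eta^{-b}\bigl(1-t^d+r\,t^d\,[\eta^d=1]\bigr)^{n/d}.
\tag{4}
$$

Grouping the roots $\eta$ by their order $e$ gives (1).

For (2), put $t=1$ in (4). Only the roots with $\eta^r=\eta^d=1$ remain, and these are the $g$-th roots of unity for $g=\gcd(d,r)$. By (3), the sum over $\eta$ is then $r^{n/d}\,g\,[g\mid b]$. ∎

## 5. Remarks

**Why cut first.** Rotating the whole word cancels only the words whose number of cyclic descents is not divisible by $d$. When $d<n$, this can leave many nonconstant words. Cutting makes the length equal to the order of $\zeta$, and then rotation cancels every nonconstant word. This is why composite lengths need no separate treatment.

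**The largest code.** Since $|c_d(a)|\le c_d(0)$, formula (2) gives $|T_{a,b}|\le|T_{0,0}|$ term by term. This is [1, Corollary 3].

**The variants.** Nozaki also treats the codes in which $>$ in the definition of $\gamma$ is replaced by $<$, $\ge$ or $\le$. The proof above applies to them directly.

- For $<$, the inequalities in the Lemma's proof are reversed and the formulas are unchanged.
- For $\ge$ and $\le$, the case $k=0$ is impossible, and the constant blocks are exactly those with $k=d$. Each carries the factor $\zeta^{d(d-1)/2}=(-1)^{d-1}$. So (1) and (2) hold with $c_d(a)$ replaced by $(-1)^{n-n/d}c_d(a)$.

**A check.** For $n=r=3$ and $a=b=0$, formula (4) gives

$$
\tfrac19\bigl((1+2t)^3+2(1-t)^3+6(1+2t^3)\bigr)=1+2t^2+2t^3 .
$$

This agrees with $T_{0,0}=\{000,\,012,\,210,\,111,\,222\}$.

## References

1. T. Nozaki, Weight enumerators and cardinalities for number-theoretic codes, *IEEE Trans. Inform. Theory* 68 (2022), 7165–7173. arXiv:2001.05787.
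2. G. Tenengolts, Nonbinary codes, correcting single deletion or insertion, *IEEE Trans. Inform. Theory* 30 (1984), 766–769.
3. K. Bibak and O. Milenkovic, Explicit formulas for the weight enumerators of some classes of deletion correcting codes, arXiv:1812.09627.
4. T. Sakurai, An explicit formula for a weight enumerator of linear-congruence codes, arXiv:1808.09365.
5. P. A. MacMahon, *Combinatory Analysis*, Vol. 1, Cambridge University Press, 1915.
6. M. Hagiwara and J. Kong, Applications of Gaussian binomials to coding theory for deletion error correction, arXiv:1906.03385.
7. B. E. Sagan, Congruence properties of $q$-analogs, *Adv. Math.* 95 (1992), 127–143.
8. V. Reiner, D. Stanton and D. White, The cyclic sieving phenomenon, *J. Combin. Theory Ser. A* 108 (2004), 17–50.
9. C. Ahlbach and J. P. Swanson, Refined cyclic sieving on words for the major index statistic, *European J. Combin.* 73 (2018), 37–60. arXiv:1706.08631.
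10. W. Kraśkiewicz and J. Weyman, Algebra of coinvariants and the action of a Coxeter element, *Bayreuth. Math. Schr.* 63 (2001), 265–284.
11. B. Leclerc, T. Scharf and J.-Y. Thibon, Noncommutative cyclic characters of symmetric groups, *J. Combin. Theory Ser. A* 75 (1996), 55–69.
12. A. Jöllenbeck and M. Schocker, Cyclic characters of symmetric groups, *J. Algebraic Combin.* 12 (2000), 155–161.
13. A. A. Klyachko, Lie elements in the tensor algebra, *Siberian Math. J.* 15 (1974), 914–920.
14. A. Mason, V. Reiner and S. Sridhar, Cyclic sieving for cyclic codes, arXiv:2004.11998.
15. W. Kuszmaul, A new approach to enumerating statistics modulo $n$, arXiv:1402.3839.
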